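\documentclass[10pt,oneside,a4paper,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\e}{\varepsilon}
\newcommand{\E}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\dd}{\,dx}
\newcommand{\step}[1]{\par\smallskip\noindent\emph{#1}}
\DeclareMathOperator{\dist}{dist}

\title{Compactness of $p$-Ginzburg--Landau minimizers above the critical exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

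\begin{document}

\begin{abstract}
We extend the compactness theorem of Bethuel, Brezis and H\'elein to all
exponents $p>n$, in every dimension $n\geqslant2$ and for every compact
vacuum manifold. Let $u_\e$ minimize
\[
 \int_\Omega\left(\frac{|\nabla u|^p}{p}+\frac{W(u)}{\e^2}\right)dx
\]
on a smooth bounded domain $\Omega\subset\R^n$, with boundary values that
force point defects. We show that, outside a bounded number of balls of
radius $r$, the energy of $u_\e$ is at most $Cr^{n-p}$, uniformly in $\e$
and $r$. A subsequence then converges strongly, away from finitely many
interior points, to a $p$-harmonic map of infinite energy. We compute the
minimal energy up to a bounded error, characterize the homotopy classes and
the positions of the defects by variational principles, and show that the
limit has homogeneous tangent maps. Nothing is assumed about the symmetry,
uniqueness or nondegeneracy of the defect cores. The proof rests on a
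monotonicity formula for the energy outside the cores.
\end{abstract}

\maketitle

\section{The problem and the distinction from the critical case}

Fix integers $n,m\geqslant2$ and an exponent $p\in(n,\infty)$, and put
$\kappa=p-n>0$. We write $B_r(a)$ for open balls in $\R^n$, $B_r=B_r(0)$,
$\Sp=\partial B_1$, and $B_r(Z)=\bigcup_{z\in Z}B_r(z)$ for a finite set
$Z$. Let $\Omega\subset\R^n$ be a bounded connected open set with smooth
boundary. Let $N\subset\R^m$ be a compact connected smooth submanifold
without boundary, and set $d_N=\dist(\cdot,N)$. The potential
$W:\R^m\to[0,\infty)$ is continuous and satisfies
\begin{equation}\label{eq:W}
 W^{-1}(0)=N,\qquad \liminf_{|z|\to\infty}W(z)>0,\qquad
 C^{-1}d_N^2\leqslant W\leqslant Cd_N^2\quad\text{near }N.
\end{equation}
The model case is $N=\Sp$ with $W(z)=\frac14(1-|z|^2)^2$. Given
$g\in W^{1-1/p,p}(\partial\Omega;N)$ and $\e>0$, set
\begin{equation}\label{eq:energy}
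 \begin{gathered}
 \cA=\{u\in W^{1,p}(\Omega;\R^m):u_{|\partial\Omega}=g\},\qquad
 e_\e(u)=\frac{|\nabla u|^p}{p}+\frac{W(u)}{\e^2},\\
 \E_\e(u;D)=\int_De_\e(u)\dd,\qquad
 I_\e=\min_{u\in\cA}\E_\e(u;\Omega),\qquad \ell=\e^{2/p}.
 \end{gathered}
\end{equation}
The minimum exists by the direct method. Matrices carry the Frobenius norm,
and $W^{1,p}$ maps are identified with their continuous representatives.
Unless stated otherwise, the positive constants $c$ and $C$ depend only on
$n$, $p$, $\Omega$, $N$, $W$ and $g$.

When $g$ has no continuous extension $\overline\Omega\to N$, the energies
$I_\e$ diverge as $\e\downarrow0$. For $p=n=2$ and $N=\Sp$, the theorem of
Bethuel, Brezis and H\'elein \cite{BBH}, completed by Struwe
\cite{Struwe}, says that minimizers nevertheless converge, along a
subsequence, away from finitely many points. The corresponding question
for $p>n$ is whether minimizers have any convergent subsequence at all.
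Its simplest instance, the unit disk with $g(x)=x$, is part of Brezis's
Open Problem~2.3 in \cite{Brezis}, and was recently settled by Di Fratta,
Slastikov and Zarnescu \cite{DSZ}. To our knowledge, the question has
remained open for general domains and boundary data, already in the planar
model case, and in all dimensions $n\geqslant3$. We answer it
affirmatively whenever the obstruction is carried by points.

Two definitions are needed. Following \cite{MRVS}, we call a finite,
possibly empty, list of continuous maps $\phi_1,\dots,\phi_k:\Sp\to N$ a
\emph{resolution} of $g$ if there are disjoint closed balls
$\overline{B_{r_i}(b_i)}\subset\Omega$ and a continuous map
$f:\overline\Omega\setminus\bigcup_iB_{r_i}(b_i)\to N$ with $f=g$ on
$\partial\Omega$ and $f(b_i+r_i\omega)=\phi_i(\omega)$ for $\omega\in\Sp$.
A \emph{core} of class $\phi$ is a map $V\in W^{1,p}_\loc(\R^n;\R^m)$ such
that $V(x)=\psi(x/|x|)$ for large $|x|$, where $\psi\in W^{1,p}(\Sp;N)$ is
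freely homotopic to $\phi$. Cores have finite energy, because
\begin{equation}\label{eq:tail}
 \int_{\R^n\setminus B_r}\Bigl|\nabla\Bigl[\psi\Bigl(\frac{x}{|x|}\Bigr)\Bigr]\Bigr|^p\dd
 =\frac{r^{-\kappa}}{\kappa}\int_\Sp|\nabla\psi|^p,\qquad r>0.
\end{equation}
We set
\begin{equation}\label{eq:m}
 \begin{aligned}
 \fm(\phi)&=\inf\{\E_1(V;\R^n):V\text{ is a core of class }\phi\},\\
 \fM&=\inf\Bigl\{\sum_{i=1}^k\fm(\phi_i):(\phi_1,\dots,\phi_k)\text{ is a resolution of }g\Bigr\}.
 \end{aligned}
\end{equation}

\begin{theorem}\label{thm:main}
Assume that $g$ has a resolution. There are $C,\e_0>0$ with the following
property. For $0<\e<\e_0$ and every global minimizer $u_\e\in\cA$, there is
a set $Z_\e\subset\Omega$ of at most $C$ points such that
\begin{equation}\label{eq:main_ext}
 \E_\e\bigl(u_\e;\Omega\setminus B_r(Z_\e)\bigr)\leqslant Cr^{n-p}
 \qquad\text{for all }r\in(0,1].
\end{equation}
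Moreover,
\begin{equation}\label{eq:main_bounds}
 \bigl|I_\e-\fM\,\ell^{\,n-p}\bigr|\leqslant C,\qquad
 \sup_{t>0}t^n\bigl|\{|\nabla u_\e|>t\}\bigr|\leqslant C.
\end{equation}
Every sequence $\e\downarrow0$ has a subsequence for which there are a
finite set $A=\{a_1,\dots,a_k\}\subset\Omega$ and a map
$u_*\in W^{1,p}_\loc(\overline\Omega\setminus A;N)$ such that, for every
small $r>0$,
\begin{equation}\label{eq:main_conv}
 u_\e\longrightarrow u_*\quad\text{in }W^{1,p}\bigl(\Omega\setminus\overline{B_r(A)}\bigr),
 \qquad
 \frac1{\e^2}\int_{\Omega\setminus B_r(A)}W(u_\e)\dd\longrightarrow0.
\end{equation}
The convergence is also uniform on $\overline\Omega\setminus B_r(A)$, and
strong in $W^{1,q}(\Omega)$ for $1\leqslant q<n$.
\end{theorem}

The second theorem describes the limit. Fix a small $\varrho>0$ and let
$\phi_i(\omega)=u_*(a_i+\varrho\omega)$ for $\omega\in\Sp$.

\begin{theorem}\label{thm:limit}
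The subsequence and the set $A$ in Theorem~\ref{thm:main} can be chosen so
that the following hold.
\begin{enumerate}
\item[(a)] \emph{Classes of the defects.} No $\phi_i$ is null-homotopic.
The list $(\phi_1,\dots,\phi_k)$ is a resolution of $g$ with
$\sum_i\fm(\phi_i)=\fM$, and
\[
 \ell^{\kappa}e_\e(u_\e)\dd\rightharpoonup\sum_{i=1}^k\fm(\phi_i)\,\delta_{a_i}
 \qquad\text{as measures on }\overline\Omega.
\]
\item[(b)] \emph{Tangent maps.} The limit
\[
 \Theta_i=\lim_{r\downarrow0}r^\kappa\int_{B_\varrho(a_i)\setminus B_r(a_i)}|\nabla u_*|^p\dd
\]
exists and lies in $(0,\infty)$. Every sequence $r_j\downarrow0$ has a
subsequence along which $u_*(a_i+r_jx)\to\psi(x/|x|)$ strongly in
$W^{1,p}_\loc(\R^n\setminus\{0\})$. Here $\psi$ is homotopic to $\phi_i$,
$\int_\Sp|\nabla\psi|^p=\kappa\Theta_i$, and $\psi(x/|x|)$ minimizes the
$p$-energy on every annulus $B_t\setminus\overline{B_s}$, $0<s<t$, among
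$N$-valued maps with the same boundary values.
\item[(c)] \emph{Positions of the defects.} Let $b_1,\dots,b_k\in\Omega$ be
distinct, and let
$v\in W^{1,p}_\loc(\overline\Omega\setminus\{b_1,\dots,b_k\};N)$ have trace
$g$. Suppose that
\begin{equation}\label{eq:germ}
 v(b_i+R_ix)=O_i\,u_*(a_i+x)\qquad\text{for all small }x\ne0,
\end{equation}
with $R_i\in O(n)$, $O_i\in O(m)$ and $W\circ O_i=W$. Then, for all small
$r>0$,
\begin{equation}\label{eq:ren}
 \int_{\Omega\setminus B_r(A)}|\nabla u_*|^p\dd
 \leqslant\int_{\Omega\setminus\bigcup_iB_r(b_i)}|\nabla v|^p\dd.
\end{equation}
\end{enumerate}
\end{theorem}

Both theorems are proved in Section~\ref{sec:proof}. For $k\geqslant1$,
the two sides of \eqref{eq:ren} diverge as $r\downarrow0$, but their
difference does not depend on $r$. Part (c) is thus the analogue of the
minimization of the renormalized energy in \cite{BBH}. With $b_i=a_i$, it
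shows that $u_*$ is a locally minimizing $p$-harmonic map in
$\Omega\setminus A$.

\begin{remark}[The topological hypothesis]
A resolution always exists if $\Omega$ is a ball. It also exists, for
arbitrary $\Omega$ and $g$, if $\pi_j(N)=0$ for $1\leqslant j\leqslant n-2$,
since $g$ then extends to the $(n-1)$-skeleton of a triangulation of
$\overline\Omega$. Hence there is no restriction when $n=2$, or when
$N=\Sp$. Obstructions carried by lines or surfaces are not treated here.
\end{remark}

\begin{remark}[Earlier work, and why the proof differs from the critical case]
At the critical exponent $p=n$, the theorem of \cite{BBH} was extended to
spheres in dimension $n\geqslant3$ by Han and Li \cite{HL} and by Hong
\cite{Hong}, and to general vacuum manifolds in the plane by Monteil,
Rodiac and Van Schaftingen \cite{MRVS}. In that regime the divergent part
of the energy is logarithmic and comes from the region where $u_\e$ is
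close to $N$. It can be bounded from below, with bounded error, by the
ball constructions of Jerrard and Sandier \cite{Jerrard,Sandier}. For
$p>n$ the divergent part comes from the cores, where the profile is not
known. Identifying the leading coefficient $\fM$ leaves an error
$o(\ell^{-\kappa})$, which says nothing about $u_\e$ at distance one from
the cores.

In the planar model case with $p>2$, Lei and Wu \cite{LW} treated boundary
data of degree zero, and Lei, Wu and Yuan \cite{LWY} treated minimizers
within the radial class. Almog, Berlyand, Golovaty and Shafrir \cite{ABGS}
constructed entire minimizers of degree one. The closest result to ours is
\cite{DSZ}, and we use two of its devices. One is to extend the minimizer
beyond $\partial\Omega$. The other is to build a competitor around a
translated copy of the core, so that the core energy cancels and a
differential inequality for the exterior energy remains.

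The rest of the argument in \cite{DSZ} needs a single core, supplied by
the degree reduction of \cite{ABGS}, and a scalar phase, on which its
strict filling estimate and its convexity estimate are based. None of this
is available here. There may be several cores, at mutual distances of
different orders, and no explicit map describes the far field. We use
instead the homogeneous extension of the trace to the outside of a sphere.
It gives no gain, but its cost is exactly borderline, and this suffices
because all errors are integrable in $dr/r$. The result is a reversed
version of the monotonicity formula for energy minimizing maps
\cite{SU,HardtLin}.
\end{remark}

\begin{remark}[The defects depend on the potential]
Unlike the case $p=n=2$, the classes in Theorem~\ref{thm:limit} are not
determined by the geometry of $N$. Let $n=2$, and consider in the space of
symmetric $3\times3$ matrices the projective plane
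$\Sigma=\{\nu\otimes\nu:|\nu|=1\}$ and the circle $N\subset\Sigma$ given by
$\nu_3=0$. For $\eta\in(0,1)$ put $W=\dist(\cdot,\Sigma)^2+\eta\,d_N^2$. A
loop of degree two in $N$ contracts in $\Sigma$. Dilating a fixed
$\Sigma$-valued core by $\eta^{-1/p}$ shows that its class satisfies
$\fm\leqslant C\eta^{1-2/p}$. A loop of odd degree does not contract in
$\Sigma$, so its cores must leave a fixed neighborhood of $\Sigma$.
Morrey's inequality then gives $\fm\geqslant c$, with $c$ independent of
$\eta$. For boundary data of degree two on the disk and small $\eta$, part
(a) shows that every defect has even degree. For $p=2$ the same data
produce two defects of degree one \cite{MRVS}.

We do not determine the optimal classes for any given potential in general,
nor do we prove uniqueness of the tangent maps. In particular, the explicit
identification $u_*=x/|x|$ in \cite{DSZ} is not reproved here.
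\end{remark}

Section~\ref{sec:conc} confines the set where $u_\e$ is far from $N$ to a
bounded number of balls of radius $\ell$. Section~\ref{sec:fill} contains
the two extension lemmas from which our competitors are built. In
Section~\ref{sec:ext} we prove \eqref{eq:main_ext} and the energy
expansion. Section~\ref{sec:limit} studies the weak limit near its
singular points, which at that stage may lie on $\partial\Omega$.
Section~\ref{sec:proof} excludes this possibility and concludes.

\section{The natural scale and concentration into finitely many cores}
\label{sec:conc}

Fix $\delta\in(0,1/2)$ so small that, on a neighborhood of
$\{d_N\leqslant2\delta\}$, the quadratic bounds in \eqref{eq:W} hold and
the nearest-point projection $\Pi$ onto $N$ is smooth. Since $D\Pi$ is an
orthogonal projection at points of $N$, its operator norm satisfies
\begin{equation}\label{eq:Pi}
 \|D\Pi(z)\|\leqslant1+Cd_N(z)\qquad\text{if }d_N(z)\leqslant2\delta.
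\end{equation}
The projection converts continuous extensions into Sobolev extensions. Let
$D$ be a smooth bounded domain, and let $f\in C(\overline D;N)$ and
$w\in W^{1,p}(D;\R^m)$ agree on $\partial D$. As $f-w$ is continuous and
vanishes on $\partial D$, there is
\begin{equation}\label{eq:approx}
 \zeta\in C_c^\infty(D;\R^m)\qquad\text{with}\qquad
 |w+\zeta-f|\leqslant\delta\quad\text{in }D.
\end{equation}
Then $\Pi(w+\zeta)\in W^{1,p}(D;N)$ agrees with $f$ on $\partial D$.

The property of being a resolution depends only on the free homotopy
classes of $g$ and of the $\phi_i$. It is also independent of the balls,
which may even be replaced by disjoint orientation-preserving smooth
embeddings of $\overline{B_1}$ into $\Omega$. Indeed, since $\Omega$ is
connected and $n\geqslant2$, any two such systems of embeddings differ by a
compactly supported diffeomorphism of $\Omega$. This is the disk theorem
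\cite[Chapter~8, \S3]{Hirsch}, applied to one ball at a time.

Cores may a priori approach $\partial\Omega$, so we enlarge the domain.
Extend $g$ to a map in $W^{1,p}(\R^n;\R^m)$ and compose it with $\Pi$ near
$\partial\Omega$. For a small $r_0>0$, we obtain
\begin{equation}\label{eq:collar}
 \Omega'=\{x:\dist(x,\Omega)<2r_0\},\qquad
 G\in W^{1,p}(\Omega'\setminus\overline\Omega;N),\qquad
 G_{|\partial\Omega}=g.
\end{equation}
Put $E_G=\frac1p\int_{\Omega'\setminus\Omega}|\nabla G|^p\dd$. For a
minimizer $u_\e$, let $U_\e$ be its extension by $G$, so that
\begin{equation}\label{eq:total}
 U_\e\in W^{1,p}(\Omega';\R^m),\qquad \E_\e(U_\e;\Omega')=I_\e+E_G.
\end{equation}
There is an orientation-preserving diffeomorphism
$\overline{\Omega'}\to\overline\Omega$ that retracts the collar, and it
carries $G_{|\partial\Omega'}$ to a map homotopic to $g$. Consequently,
\emph{if a continuous $N$-valued map on $\overline{\Omega'}$ minus finitely
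many balls, with disjoint closures in $\Omega'$, equals $G$ on
$\partial\Omega'$, then its restrictions to the spheres form a resolution
of $g$.}

Finally, since $\e^2=\ell^p$, a change of variables gives
\begin{equation}\label{eq:scale}
 \E_\e\bigl(V(\cdot/\ell);\ell D\bigr)=\ell^{-\kappa}\E_1(V;D).
\end{equation}

\begin{lemma}[The leading upper bound]\label{lem:upper}
One has $\limsup_{\e\downarrow0}\ell^\kappa I_\e\leqslant\fM<\infty$.
\end{lemma}

\begin{proof}
Take a resolution $(\phi_i)$, cores $V_i$ of class $\phi_i$, and disjoint
closed balls $\overline{B_s(b_i)}\subset\Omega$. Let $\psi_i$ be the
angular profile of $V_i$ at infinity. For small $\e$, the map
$V_i((x-b_i)/\ell)$ has trace $\psi_i$ on $\partial B_s(b_i)$. By
\eqref{eq:approx}, these traces and $g$ extend to the remainder of $\Omega$
as an $N$-valued $W^{1,p}$ map that does not depend on $\e$. Hence
\eqref{eq:scale} gives
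$I_\e\leqslant\ell^{-\kappa}\sum_i\E_1(V_i;\R^n)+O(1)$. Take the infimum
over the cores and over the resolution.
\end{proof}

\begin{proposition}[Concentration at the natural scale]\label{prop:conc}
There is an integer $M\geqslant1$ such that, for all small $\e$ and every
minimizer $u_\e$, some set $Z_\e\subset\Omega$ of at most $M$ points
satisfies
\begin{equation}\label{eq:conc}
 d_N(U_\e)\leqslant\delta\quad\text{on }\overline{\Omega'}\setminus B_\ell(Z_\e),
 \qquad
 \E_\e\bigl(U_\e;B_\ell(z)\bigr)\geqslant c\,\ell^{-\kappa}\quad\text{for }z\in Z_\e.
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{eq:total} and Lemma~\ref{lem:upper},
\begin{equation}\label{eq:crude}
 \E_\e(U_\e;\Omega')\leqslant C\ell^{-\kappa}.
\end{equation}
Since $\kappa/p=1-n/p$, Morrey's inequality gives
$|U_\e(x)-U_\e(y)|\leqslant C(|x-y|/\ell)^{1-n/p}$ in $\Omega'$. If
$d_N(U_\e(z))>\delta$, then $z\in\Omega$, and $d_N(U_\e)>\delta/2$ on
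$B_{c_1\ell}(z)$ for a fixed $c_1\in(0,1/2)$. By \eqref{eq:W}, this ball
carries potential energy at least $c\ell^{n-p}$. In view of
\eqref{eq:crude}, a set of such points with mutual distances at least
$\ell$ has bounded cardinality. Let $Z_\e$ be a maximal set of this kind.
\end{proof}

\section{Extending the cores and filling the exterior}\label{sec:fill}

Our competitors are obtained by cutting the cores out of $U_\e$ and placing
them at fixed, well separated positions. Choose once and for all disjoint
closed balls
\begin{equation}\label{eq:ref}
 \overline{B_\sigma(\xi_1)},\dots,\overline{B_\sigma(\xi_M)}\subset\Omega,
 \qquad\text{and put}\qquad r_*=\min\{1,r_0,\sigma/2\}.
\end{equation}
We take $\e$ so small that $\ell<r_*$.

Let $Y\subset\overline\Omega$ have at most $M$ points, and let
$\ell\leqslant r\leqslant r_*$. We call $(Y,r)$ a \emph{cut} of $U_\e$ if
the balls $\overline{B_r(y)}$, $y\in Y$, are disjoint,
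$B_\ell(Z_\e)\subset B_r(Y)$, and the radius is regular. The last condition
means that the restriction of $U_\e$ to each sphere $\partial B_r(y)$ is of
class $W^{1,p}$, that its derivative is the tangential part of
$\nabla U_\e$, and that
\begin{equation}\label{eq:S}
 S:=\sum_{y\in Y}\int_{\partial B_r(y)}e_\e(U_\e)<\infty.
\end{equation}
For fixed $Y$, almost every radius is regular. The first lemma extends each
piece to the whole space. It is essential that the leading coefficient in
\eqref{eq:cap} is exactly $1/\kappa$.

\begin{lemma}[Homogeneous extension of the cores]\label{lem:cap}
Let $(Y,r)$ be a cut, and put $\tau=\ell/r+(\ell^{\kappa+1}S)^{1/p}$. Then
the maps $\psi_y(\omega)=\Pi(U_\e(y+r\omega))$, $y\in Y$, form a resolution
of $g$. There are $V_y\in W^{1,p}_\loc(\R^n;\R^m)$ such that
\[
 V_y(x)=U_\e(y+x)\quad\text{for }|x|\leqslant r,\qquad
 V_y(x)=\psi_y(x/|x|)\quad\text{for }|x|\geqslant2r,
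\]
and
\begin{equation}\label{eq:cap}
 \sum_{y\in Y}\E_\e(V_y;\R^n\setminus B_r)\leqslant(1+C\tau)\frac{rS}{\kappa},
 \qquad
 \sum_{y\in Y}\int_\Sp|\nabla\psi_y|^p\leqslant Cr^{\kappa+1}S.
\end{equation}
\end{lemma}

\begin{proof}
We project the trace onto $N$ across a shell of width $\ell$, and keep it
constant along rays afterwards.

By \eqref{eq:conc}, $\Pi\circ U_\e$ is continuous on
$\overline{\Omega'}\setminus B_r(Y)$, so the $\psi_y$ form a resolution.
Fix $y\in Y$, let $S_y$ be the corresponding term in \eqref{eq:S}, and
write $h(\omega)=U_\e(y+r\omega)$. On the sphere of radius
$r/\ell\geqslant1$, the function $f(x)=d_N(U_\e(y+\ell x))$ satisfies
$f\leqslant\delta$, and hence $f^p\leqslant f^2\leqslant CW(U_\e(y+\ell x))$.
Therefore
\[
 \int_{\partial B_{r/\ell}}\bigl(|\nabla f|^p+f^p\bigr)\leqslant C\ell^{\kappa+1}S_y.
\]
The embedding of $W^{1,p}$ into $L^\infty$ holds with one constant on all
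spheres of radius at least one. Thus
$\max_\Sp d_N(h)\leqslant\min\{\delta,C\tau\}$. By \eqref{eq:Pi},
\begin{equation}\label{eq:psi}
 \frac1p\int_\Sp|\nabla\psi_y|^p
 \leqslant\bigl(1+C\min\{\delta,\tau\}\bigr)r^{\kappa+1}S_y.
\end{equation}
This gives the second estimate in \eqref{eq:cap}.

Define $V_y((r+s\ell)\omega)=(1-s)h(\omega)+s\psi_y(\omega)$ for
$0\leqslant s\leqslant1$, and $V_y(x)=\psi_y(x/|x|)$ for
$|x|\geqslant r+\ell$. In the shell we have $d_N(V_y)\leqslant d_N(h)$, the
radial derivative has norm $d_N(h)/\ell$, and the tangential gradient is at
most $C|\nabla h|/r$. Using $d_N(h)^p\leqslant CW(h)$ and $\ell\leqslant r$,
we find that the shell has energy at most $C\ell S_y\leqslant C\tau rS_y$.
By \eqref{eq:tail} and \eqref{eq:psi}, the energy outside $B_{r+\ell}$ is
at most $(1+C\tau)rS_y/\kappa$. Summing over $y$ completes the proof.
\end{proof}

The second lemma joins the extended cores to the boundary datum. We need no
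information on the growth of its bound.

\begin{lemma}[Uniform filling]\label{lem:fill}
There is a nondecreasing function $\Gamma:[0,\infty)\to[0,\infty)$ with the
following property. Let $k\leqslant M$, let
$\psi_1,\dots,\psi_k\in W^{1,p}(\Sp;N)$ be a resolution of $g$, and put
$D=\Omega\setminus\bigcup_{i\leqslant k}\overline{B_\sigma(\xi_i)}$. Then
some $v\in W^{1,p}(D;N)$ satisfies $v=g$ on $\partial\Omega$,
$v(\xi_i+\sigma\omega)=\psi_i(\omega)$, and
\begin{equation}\label{eq:fill}
 \int_D|\nabla v|^p\dd\leqslant\Gamma\Bigl(\sum_{i=1}^k\int_\Sp|\nabla\psi_i|^p\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
It suffices to fix $k$ and $K$, and to bound the energy of a filling
uniformly over the set $\mathcal R$ of resolutions $\psi=(\psi_i)$ with
$\sum_i\int_\Sp|\nabla\psi_i|^p\leqslant K$. Let $w_0\in W^{1,p}(D;\R^m)$
have trace $g$ on $\partial\Omega$ and vanish on the spheres. Let
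$\chi_i\in C_c^\infty(\Omega;[0,1])$ have disjoint supports and equal one
on $B_\sigma(\xi_i)$. For $\psi\in\mathcal R$, set
\[
 w_\psi(x)=w_0(x)+\sum_{i=1}^k\chi_i(x)\,\psi_i\Bigl(\frac{x-\xi_i}{|x-\xi_i|}\Bigr).
\]
These maps have the required traces, are bounded in $W^{1,p}(D)$, and
satisfy
$\|w_\psi-w_{\psi'}\|_\infty\leqslant\max_i\|\psi_i-\psi_i'\|_\infty$.

The embedding of $W^{1,p}(\Sp)$ into $C^0(\Sp)$ is compact, so
$\mathcal R$ contains a finite $\delta$-net for the uniform norm. For each
$\psi'$ in the net, apply \eqref{eq:approx} to $w_{\psi'}$ and to a
continuous $N$-valued filling. This gives $\zeta_{\psi'}\in C_c^\infty(D)$
with $d_N(w_{\psi'}+\zeta_{\psi'})\leqslant\delta$. If $\psi$ is within
$\delta$ of $\psi'$, then $v=\Pi(w_\psi+\zeta_{\psi'})$ is well defined and
has the correct traces. Its energy is bounded uniformly, since only
finitely many maps $\zeta_{\psi'}$ occur.
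\end{proof}

\section{The exterior energy and its decay}\label{sec:ext}

We now compare $u_\e$ with the maps constructed in Section~\ref{sec:fill}.
For a finite set $Y$ and $r>0$, define
\begin{equation}\label{eq:theta}
 F_Y(r)=\E_\e\bigl(U_\e;\Omega'\setminus B_r(Y)\bigr),\qquad
 \theta_Y(r)=r^\kappa F_Y(r).
\end{equation}
The function $F_Y$ is nonincreasing and absolutely continuous.

\begin{proposition}[Decay of the exterior energy]\label{prop:ext}
For all small $\e$, every minimizer satisfies
\begin{equation}\label{eq:ext}
 \E_\e\bigl(U_\e;\Omega'\setminus B_r(Z_\e)\bigr)\leqslant Cr^{-\kappa}
 \qquad\text{for all }r\in(0,1].
\end{equation}
\end{proposition}

\begin{proof}
As long as the balls are disjoint, $\theta_Y$ is almost nonincreasing in
$r$. When two balls are about to meet we merge them, and this happens fewer
than $M$ times.

\step{Step 1: a differential inequality.}
Let $Y\subset Z_\e$ and $\ell\leqslant\rho<R\leqslant r_*$. Assume that
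$B_\ell(Z_\e)\subset B_\rho(Y)$ and that the balls $\overline{B_R(y)}$,
$y\in Y$, are disjoint. Write $F=F_Y$ and $\theta=\theta_Y$. For almost
every $r\in(\rho,R)$, the pair $(Y,r)$ is a cut with $S=-F'(r)$, so that
\begin{equation}\label{eq:deriv}
 r\theta'(r)=\kappa\theta(r)-r^{\kappa+1}S.
\end{equation}
Enumerate $Y=\{y_1,\dots,y_k\}$. Define a competitor in $\cA$ by
$V_{y_i}(x-\xi_i)$ on $B_\sigma(\xi_i)$, and by Lemma~\ref{lem:fill}
elsewhere. The traces match because $2r\leqslant\sigma$. The competitor
contains an exact copy of $U_\e$ on each ball $B_r(y_i)$. Using minimality
and \eqref{eq:total}, and subtracting the energy of these copies, we obtain
\begin{equation}\label{eq:compare}
 F(r)\leqslant(1+C\tau)\frac{rS}{\kappa}+\Gamma(Cr^{\kappa+1}S)+E_G.
\end{equation}

Suppose that $\theta'(r)>0$. Then \eqref{eq:deriv} gives
$r^{\kappa+1}S<\kappa\theta(r)$, that is, $rS<\kappa F(r)$. By
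\eqref{eq:crude}, $\ell^{\kappa+1}S\leqslant C\ell/r$, and hence
$\tau\leqslant C(\ell/r)^{1/p}$. Multiply \eqref{eq:compare} by
$\kappa r^\kappa$ and use \eqref{eq:deriv} again. The result is
\begin{equation}\label{eq:ode}
 r\theta'(r)\leqslant C_1\Bigl(\frac{\ell}{r}\Bigr)^{1/p}\theta(r)
 +r^\kappa\,\Gamma_1(\theta(r)),
\end{equation}
where $\Gamma_1(t)=\kappa(\Gamma(Ct)+E_G)$ is nondecreasing. The inequality
is trivial where $\theta'\leqslant0$, so it holds for almost every
$r\in(\rho,R)$.

\step{Step 2: integration.}
We claim that for every $K$ there is $K'\geqslant K$, independent of $\e$,
$Y$, $\rho$ and $R$, such that in the setting of Step~1
\begin{equation}\label{eq:propagate}
 \theta(\rho)\leqslant K\quad\Longrightarrow\quad
 \theta\leqslant K'\ \text{ on }[\rho,R].
\end{equation}
Put $\Lambda=e^{C_1p}$ and
\[
 \widetilde\theta(r)=\theta(r)\exp\Bigl(-C_1\int_\rho^r\Bigl(\frac\ell s\Bigr)^{1/p}\frac{ds}{s}\Bigr).
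\]
Since $\rho\geqslant\ell$, we have
$\widetilde\theta\leqslant\theta\leqslant\Lambda\widetilde\theta$. By
\eqref{eq:ode},
$\widetilde\theta'\leqslant r^{\kappa-1}\Gamma_1(\Lambda\widetilde\theta)$.
Choose $r_K\in(0,r_*]$ with
\[
 r_K^\kappa\,\Gamma_1\bigl(\Lambda(K+1)\bigr)<\kappa.
\]
Integrating up to the first radius at which $\widetilde\theta$ equals
$K+1$, we see that no such radius is at most $r_K$. Thus
$\theta\leqslant\Lambda(K+1)$ on $[\rho,R]\cap(0,r_K]$. For
$r\geqslant s:=\max\{\rho,r_K\}$, the monotonicity of $F$ gives
$\theta(r)\leqslant(r/s)^\kappa\theta(s)$. Hence \eqref{eq:propagate} holds
with $K'=(r_*/r_K)^\kappa\Lambda(K+1)$.

\step{Step 3: merging.}
Suppose that $Y\subset Z_\e$ and $\rho\in[\ell,r_*]$ satisfy
$B_\ell(Z_\e)\subset B_\rho(Y)$ and $\theta_Y(\rho)\leqslant K$. By
\eqref{eq:crude}, this is true for $Y=Z_\e$, $\rho=\ell$ and $K=C$. Let $L$
be the least distance between two points of $Y$, with $L=\infty$ if $Y$ has
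fewer than two points, and put $R=\max\{\rho,L/3\}$. By Step~2,
$\theta_Y\leqslant K'$ on $[\rho,\min\{R,r_*\}]$. If $R\geqslant r_*$, we
stop.

Otherwise, let $Y'$ be obtained from $Y$ by deleting one point of a closest
pair. As $L\leqslant3R$, we have $B_R(Y)\subset B_{4R}(Y')$. Therefore
\[
 \theta_Y\leqslant4^\kappa K'\quad\text{on }[R,4R],\qquad
 \theta_{Y'}(4R)\leqslant4^\kappa K'.
\]
We stop if $4R\geqslant r_*$, and otherwise repeat the argument with
$(Y',4R,4^\kappa K')$ in place of $(Y,\rho,K)$. The process ends after at
most $M$ rounds. Since $\theta_{Z_\e}\leqslant\theta_Y$ whenever
$Y\subset Z_\e$, this proves \eqref{eq:ext} for
$\ell\leqslant r\leqslant r_*$. For $r<\ell$ it follows from
\eqref{eq:crude}, and for $r_*<r\leqslant1$ from the monotonicity of
$F_{Z_\e}$.
\end{proof}

Estimate \eqref{eq:ext} holds at all scales. This lets us transfer cores
between different values of $\e$ with a bounded loss.

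\begin{proposition}[Expansion of the minimal energy]\label{prop:expansion}
For all small $\e$, one has $|I_\e-\fM\ell^{-\kappa}|\leqslant C$.
\end{proposition}

\begin{proof}
We first find good cuts at any prescribed scale, and then use them for both
inequalities.

\step{Step 1: good cuts.}
Put $c_0=8^{-M^2-1}$, and let $\ell/c_0\leqslant R\leqslant r_*$. One of
the intervals $(8^{-j}R,8^{1-j}R]$, $1\leqslant j\leqslant M^2+1$, contains
no distance between points of $Z_\e$. Write it as $(\rho,8\rho]$, and note
that $\rho\geqslant c_0R\geqslant\ell$. The relation $|z-z'|\leqslant\rho$
is then an equivalence relation on $Z_\e$. Let $Y$ be a set of
representatives. The balls $\overline{B_{4\rho}(y)}$ are disjoint, and
$B_\rho(Z_\e)\subset B_{2\rho}(Y)$. By \eqref{eq:ext} and Fubini's theorem,
some $r\in(2\rho,4\rho)$ gives a cut $(Y,r)$ with
$r^{\kappa+1}S\leqslant C$. In particular, $\tau\leqslant C$ and
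$c_0R\leqslant r\leqslant R/2$. By Lemma~\ref{lem:cap}, the maps $V_y$ are
homogeneous outside $B_R$ and satisfy
\begin{equation}\label{eq:goodcut}
 \sum_{y\in Y}\E_\e(V_y;\R^n)\leqslant I_\e+CR^{-\kappa},\qquad
 \sum_{y\in Y}\int_\Sp|\nabla\psi_y|^p\leqslant C.
\end{equation}

\step{Step 2: the lower bound.}
Assume that $\ell\leqslant c_0r_*$, and take $R=r_*$. The map
$V_y(\ell\,\cdot)$ is a core of class $\psi_y$, and the $\psi_y$ form a
resolution. Hence \eqref{eq:scale} and \eqref{eq:goodcut} give
$\fM\ell^{-\kappa}\leqslant I_\e+C$.

\step{Step 3: the upper bound.}
Let $\e'<\e$, $\ell'=(\e')^{2/p}$ and $\lambda=\ell/\ell'$. Apply Step~1 to
a minimizer of $\E_{\e'}$ with $R=r_*/\lambda$. This is allowed because
$\ell\leqslant c_0r_*$. The dilated maps $V_y(\cdot/\lambda)$ are
homogeneous outside $B_{r_*}$, and
\[
 \E_\e\bigl(V_y(\cdot/\lambda);\R^n\bigr)=\lambda^{-\kappa}\E_{\e'}(V_y;\R^n).
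\]
Place them in the balls \eqref{eq:ref} and complete by
Lemma~\ref{lem:fill}. By \eqref{eq:goodcut},
\[
 I_\e\leqslant\lambda^{-\kappa}I_{\e'}+Cr_*^{-\kappa}+\Gamma(C)
 \leqslant\ell^{-\kappa}(\ell')^\kappa I_{\e'}+C.
\]
Let $\e'\downarrow0$ and use Lemma~\ref{lem:upper}.
\end{proof}

\section{The weak limit and its singularities}\label{sec:limit}

Take a sequence $\e\downarrow0$. After passing to a subsequence, the sets
$Z_\e$ have constant cardinality and their points converge. Let
$A=\{a_1,\dots,a_k\}\subset\overline\Omega$ be the set of limits, so that
$k\leqslant M$. By \eqref{eq:conc} and \eqref{eq:ext}, the maps $U_\e$ are
bounded in $W^{1,p}$ away from $A$. Along a further subsequence,
\begin{equation}\label{eq:weak}
 U_\e\rightharpoonup U_*\quad\text{in }W^{1,p}\bigl(\Omega'\setminus\overline{B_r(A)}\bigr)
 \quad\text{and uniformly on }\overline{\Omega'}\setminus B_r(A)
\end{equation}
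for every small $r>0$. We may also assume that $e_\e(U_\e)\dd$ converges to
a Radon measure $\mu$ on $\Omega'\setminus A$. The potential term forces
$U_*$ to take values in $N$. We have $U_*=G$ outside $\overline\Omega$, and
\begin{equation}\label{eq:limit_bound}
 \int_{\Omega'\setminus B_r(A)}|\nabla U_*|^p\dd\leqslant Cr^{-\kappa},
 \qquad 0<r\leqslant1.
\end{equation}
Fix $\varrho\in(0,r_*]$ such that the balls $\overline{B_\varrho(a_i)}$ are
disjoint and the maps $\phi_i(\omega)=U_*(a_i+\varrho\omega)$ belong to
$W^{1,p}(\Sp;N)$. They form a resolution of $g$. From now on, constants may
also depend on $U_*$ and $\varrho$, except in Lemma~\ref{lem:glue}.

\begin{proposition}[The classes of the defects]\label{prop:classes}
One has $\sum_i\fm(\phi_i)=\fM$ and, for each $i$,
\begin{equation}\label{eq:classes}
 \lim_{\e\downarrow0}\ell^\kappa\E_\e\bigl(U_\e;B_\varrho(a_i)\bigr)=\fm(\phi_i)>0.
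\end{equation}
In particular, no $\phi_i$ is null-homotopic.
\end{proposition}

\begin{proof}
For small $\e$, estimate \eqref{eq:ext} provides a cut $(A,r)$ with
$r\in(\varrho/2,\varrho)$ and $S\leqslant C$. By uniform convergence, the
map $\psi_{a_i}$ of Lemma~\ref{lem:cap} is homotopic to $\phi_i$. Using
$V_{a_i}(\ell\,\cdot)$ as a core, we find
\[
 \fm(\phi_i)\leqslant\ell^\kappa\E_\e\bigl(U_\e;B_\varrho(a_i)\bigr)+C\ell^\kappa.
\]
On the other hand, Lemma~\ref{lem:upper} gives
\[
 \limsup_{\e\downarrow0}\sum_{i=1}^k\ell^\kappa\E_\e\bigl(U_\e;B_\varrho(a_i)\bigr)
 \leqslant\fM\leqslant\sum_{i=1}^k\fm(\phi_i).
\]
Hence equality holds throughout, and each term converges. The limit in
\eqref{eq:classes} is positive by \eqref{eq:conc}, since $a_i$ is a limit
of points of $Z_\e$. A null-homotopic class has a constant core, so it has
$\fm=0$.
\end{proof}

To pass minimality to the limit we use the following gluing lemma. It is an
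elementary case of the interpolation of Luckhaus \cite{Luckhaus}, since
here the maps converge uniformly.

\begin{lemma}[Gluing across a shell]\label{lem:glue}
Let $D=B_t\setminus\overline{B_s}$ with $0<s<t$, and let $\e_j>0$. Suppose
that $w_j\in W^{1,p}(D;\R^m)$ converges uniformly to $w\in W^{1,p}(D;N)$.
For large $j$ there are maps $\widetilde w_j\in W^{1,p}(D;\R^m)$, equal to
$w_j$ on a prescribed component of $\partial D$ and to $w$ on the other,
such that
\begin{equation}\label{eq:glue}
 \limsup_{j\to\infty}\E_{\e_j}(\widetilde w_j;D)
 \leqslant C\limsup_{j\to\infty}\E_{\e_j}(w_j;D)+C\int_D|\nabla w|^p\dd.
\end{equation}
The constant does not depend on $D$. If $w_j$ takes values in $N$, so does
$\widetilde w_j$.
\end{lemma}

\begin{proof}
Let $\chi:\overline D\to[0,1]$ be smooth, equal to one on the prescribed
component and to zero on the other. Set
\[
 \widetilde w_j=\Pi\bigl(\chi\,\Pi(w_j)+(1-\chi)w\bigr)+\chi\bigl(w_j-\Pi(w_j)\bigr).
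\]
Then $d_N(\widetilde w_j)\leqslant d_N(w_j)$, so
$W(\widetilde w_j)\leqslant CW(w_j)$. Also
$|\nabla\widetilde w_j|\leqslant C(|\nabla w_j|+|\nabla w|+|\nabla\chi|\,|w_j-w|)$,
and the last term tends to zero uniformly.
\end{proof}

\begin{proposition}[Moving the singularities]\label{prop:move}
Let $v$ and $b_1,\dots,b_k\in\Omega$ be as in Theorem~\ref{thm:limit}(c),
with $U_*$ in place of $u_*$ in \eqref{eq:germ}. For all but countably many
small $s>0$,
\begin{equation}\label{eq:move}
 \limsup_{\e\downarrow0}\E_\e\bigl(U_\e;\Omega'\setminus B_s(A)\bigr)
 \leqslant\frac1p\int_{\Omega\setminus\bigcup_iB_s(b_i)}|\nabla v|^p\dd+E_G.
\end{equation}
Consequently, for all small $s>0$,
\begin{equation}\label{eq:move_limit}
 \int_{\Omega'\setminus B_s(A)}|\nabla U_*|^p\dd
 \leqslant\int_{\Omega\setminus\bigcup_iB_s(b_i)}|\nabla v|^p\dd+pE_G.
\end{equation}
\end{proposition}

\begin{proof}
Take $s<\varrho/2$ such that the balls $\overline{B_{2s}(b_i)}$ are
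disjoint and contained in $\Omega$, the identity \eqref{eq:germ} holds for
$0<|x|<2s$, and $\mu(\partial B_s(A))=0$. For $0<\gamma<s$, define
$v_\e\in\cA$ as follows. For $|x|\leqslant s$, set
$v_\e(b_i+R_ix)=O_iU_\e(a_i+x)$. Outside $\bigcup_iB_{s+\gamma}(b_i)$, set
$v_\e=v$. In the remaining shells use Lemma~\ref{lem:glue}, which applies
by \eqref{eq:weak} and \eqref{eq:germ}.

The energy of $v_\e$ in $B_s(b_i)$ equals that of $U_\e$ in $B_s(a_i)$.
Minimality and \eqref{eq:total} therefore give \eqref{eq:move}, up to the
error
\[
 C\mu\bigl(\overline{B_{s+\gamma}(A)}\setminus B_s(A)\bigr)
 +C\int_{B_{s+\gamma}(A)\setminus B_s(A)}|\nabla U_*|^p\dd.
\]
This error tends to zero with $\gamma$. Lower semicontinuity yields
\eqref{eq:move_limit} for the same radii. The difference between the two
sides of \eqref{eq:move_limit} is independent of small $s$, so the
inequality holds for all small radii.
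\end{proof}

The points $b_i$ can be taken in the interior wherever the $a_i$ are. Thus,
near each $a_i$, the map $U_*$ is minimal up to a bounded error, even
against competitors that ignore the boundary condition. Such an error
disappears under blow-up.

\begin{proposition}[Monotonicity and tangent maps]\label{prop:tangent}
The conclusions of Theorem~\ref{thm:limit}(b) hold for $U_*$ at every point
$a_i\in A$. Moreover, every tangent map $\psi(x/|x|)$ satisfies
\begin{equation}\label{eq:balance}
 \int_\Sp|\nabla\psi(\omega)|^p\,\omega\,d\omega=0.
\end{equation}
\end{proposition}

\begin{proof}
Fix $i$, and write $H(x)=U_*(a_i+x)$ for $0<|x|\leqslant\varrho$.

\step{Step 1: minimality up to a bounded error.}
Let $w\in W^{1,p}_\loc(\overline{B_\varrho}\setminus\{0\};N)$ coincide with
$H$ near the origin, and assume that
$w(\varrho\,\cdot)\in W^{1,p}(\Sp;N)$. We claim that
\begin{equation}\label{eq:almost}
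 \int_{B_\varrho}\bigl(|\nabla H|^p-|\nabla w|^p\bigr)\dd
 \leqslant\Gamma_2\Bigl(\int_\Sp|\nabla[w(\varrho\,\cdot)]|^p\Bigr),
\end{equation}
where $\Gamma_2$ is a nondecreasing finite function independent of $w$. The
integrand on the left vanishes near the origin. To prove the claim, define
$v$ by $w(x-\xi_i)$ on $B_\varrho(\xi_i)$, and by $U_*(a_j+x-\xi_j)$ on
$B_\varrho(\xi_j)$ for $j\ne i$. Extend these maps homogeneously up to
radius $\sigma$. Since $w(\varrho\,\cdot)$ is homotopic to $\phi_i$, the
traces form a resolution, and Lemma~\ref{lem:fill} completes $v$. Now
\eqref{eq:almost} follows from \eqref{eq:move_limit}, \eqref{eq:tail} and
\eqref{eq:fill}.

\step{Step 2: monotonicity.}
For $0<r<\varrho$, put
\[
 \vartheta(r)=r^\kappa\int_{B_\varrho\setminus B_r}|\nabla H|^p\dd,\qquad
 P(r)=r^{\kappa+1}\int_{\partial B_r}|\nabla_{\!\mathrm{tan}}H|^p,
\]
where $\nabla_{\!\mathrm{tan}}$ is the tangential gradient. By
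\eqref{eq:limit_bound}, $K:=\sup\vartheta$ is finite. For almost every $r$,
apply \eqref{eq:almost} to the map that equals $H$ in $B_r$ and
$H(rx/|x|)$ outside. By \eqref{eq:tail},
\[
 \kappa\vartheta(r)\leqslant P(r)+\kappa r^\kappa\Gamma_2(P(r)).
\]
If $P(r)\leqslant\kappa K$, this gives
$\kappa\vartheta(r)\leqslant P(r)+Cr^\kappa$. If $P(r)>\kappa K$, the same
inequality is trivial. Since
$|\nabla H|^p\geqslant|\nabla_{\!\mathrm{tan}}H|^p+|\partial_rH|^p$, we
conclude that
\begin{equation}\label{eq:mono}
 \vartheta'(r)=\frac{\kappa\vartheta(r)}{r}-r^\kappa\int_{\partial B_r}|\nabla H|^p
 \leqslant Cr^{\kappa-1}-r^\kappa\int_{\partial B_r}|\partial_rH|^p.
\end{equation}
Thus $\vartheta(r)-Cr^\kappa/\kappa$ is bounded and nonincreasing. It
follows that $\Theta_i=\lim_{r\downarrow0}\vartheta(r)$ exists and is
finite, and that
\begin{equation}\label{eq:radial}
 \int_{B_\varrho}|x|^\kappa|\partial_rH|^p\dd<\infty.
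\end{equation}

\step{Step 3: blow-up.}
Let $r_j\downarrow0$ and $H_j(x)=H(r_jx)$. On every annulus
$D=B_t\setminus\overline{B_s}$ with $0<s<t$,
\begin{equation}\label{eq:annulus}
 \int_D|\nabla H_j|^p\dd=s^{-\kappa}\vartheta(sr_j)-t^{-\kappa}\vartheta(tr_j)
 \longrightarrow\Theta_i(s^{-\kappa}-t^{-\kappa}).
\end{equation}
By \eqref{eq:radial}, $\int_D|\partial_rH_j|^p\dd\to0$. A subsequence
therefore converges, weakly in $W^{1,p}_\loc(\R^n\setminus\{0\})$ and
locally uniformly, to a map $V(x)=\psi(x/|x|)$ with
$\psi\in W^{1,p}(\Sp;N)$. By uniform convergence, $\psi$ is homotopic to
$\phi_i$.

Let $\widetilde V\in W^{1,p}(D;N)$ agree with $V$ on $\partial D$. Join
$\widetilde V$ to $H_j$ by Lemma~\ref{lem:glue}, across the two shells of
small width $\gamma$ adjacent to $D$. Scale back and apply
\eqref{eq:almost}, whose right-hand side is now a fixed number. After
rescaling, that number is multiplied by $r_j^\kappa\to0$. By
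\eqref{eq:annulus}, the contribution of the shells in the limit tends to
zero with $\gamma$. Hence
\[
 \limsup_{j\to\infty}\int_D|\nabla H_j|^p\dd\leqslant\int_D|\nabla\widetilde V|^p\dd.
\]
By lower semicontinuity, $V$ is minimizing in $D$. Taking $\widetilde V=V$
shows that the convergence is strong. Comparing \eqref{eq:annulus} with
\eqref{eq:tail} gives $\int_\Sp|\nabla\psi|^p=\kappa\Theta_i$. This number
is positive, because $\psi$ is not null-homotopic by
Proposition~\ref{prop:classes}.

\step{Step 4: the balancing condition.}
As $V$ is locally minimizing, inner variations give
\[
 \int_{\R^n}\Bigl(|\nabla V|^p\operatorname{div}X
 -p|\nabla V|^{p-2}\sum_{\alpha,\beta}(\partial_\alpha V\cdot\partial_\beta V)\,\partial_\alpha X_\beta\Bigr)dx=0
\]
for all $X\in C_c^\infty(\R^n\setminus\{0\};\R^n)$. Take $X=\chi(|x|)\nu$,
where $\nu\in\R^n$ and $\chi\in C_c^\infty(0,\infty)$ is nonnegative and
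not identically zero. The second term vanishes, since $\partial_rV=0$. The
first equals
\[
 \int_0^\infty\chi'(r)\,r^{-\kappa-1}\,dr\ \int_\Sp|\nabla\psi|^p\,\omega\cdot\nu\,d\omega.
\]
The first factor is $(\kappa+1)\int_0^\infty\chi(r)r^{-\kappa-2}\,dr>0$.
This proves \eqref{eq:balance}.
\end{proof}

\section{Proof of the main theorems}\label{sec:proof}

It remains to show that the singular points lie in $\Omega$. Once this is
known, the limit itself is an admissible competitor in
Proposition~\ref{prop:move}, and strong convergence follows.

\begin{proof}[Proof of Theorems~\ref{thm:main} and \ref{thm:limit}]
Let $Z_\e$ be given by Proposition~\ref{prop:conc}, and let the
subsequence, $A$ and $U_*$ be as in Section~\ref{sec:limit}. Define $u_*$
as the restriction of $U_*$ to $\overline\Omega\setminus A$.

\step{Step 1: the uniform bounds.}
Proposition~\ref{prop:ext} gives \eqref{eq:main_ext}, and
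Proposition~\ref{prop:expansion} gives the first estimate in
\eqref{eq:main_bounds}. For $t\geqslant1$, apply \eqref{eq:main_ext} with
$r=1/t$ and use Chebyshev's inequality:
\[
 \bigl|\{|\nabla u_\e|>t\}\bigr|\leqslant M|B_{1/t}|+Ct^{-p}t^{\kappa}\leqslant Ct^{-n}.
\]
For $t<1$ the bound is trivial, because $\Omega$ has finite measure.

\step{Step 2: no singular point lies on the boundary.}
Suppose that $a_i\in\partial\Omega$, and let $\nu$ be the outer normal
there. Let $\psi(x/|x|)$ be a tangent map of $U_*$ at $a_i$, obtained along
$r_j\downarrow0$. If $Q$ is a compact subset of $\{x\cdot\nu>0\}$, then
$a_i+r_jQ\subset\Omega'\setminus\overline\Omega$ for large $j$. Since
$U_*=G$ on that set,
\[
 \int_Q\bigl|\nabla[U_*(a_i+r_jx)]\bigr|^p\dd\leqslant pE_G\,r_j^\kappa\longrightarrow0.
\]
Hence $\nabla\psi=0$ on the hemisphere $\{\omega\cdot\nu>0\}$. The function
$|\nabla\psi|^p\,\omega\cdot\nu$ is then nonpositive on $\Sp$, and its
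integral vanishes by \eqref{eq:balance}. So $\nabla\psi=0$ almost
everywhere, which contradicts $\int_\Sp|\nabla\psi|^p=\kappa\Theta_i>0$.
Thus $A\subset\Omega$.

\step{Step 3: strong convergence.}
We may now take $v=u_*$ and $b_i=a_i$ in Proposition~\ref{prop:move}. When
$\overline{B_s(A)}\subset\Omega$, the collar contributes exactly $E_G$ to
the left-hand side of \eqref{eq:move}. Therefore, for a sequence of radii
$s\downarrow0$,
\[
 \limsup_{\e\downarrow0}\E_\e\bigl(u_\e;\Omega\setminus B_s(A)\bigr)
 \leqslant\frac1p\int_{\Omega\setminus B_s(A)}|\nabla u_*|^p\dd.
\]
By \eqref{eq:weak} and lower semicontinuity, the potential energy on
$\Omega\setminus B_s(A)$ tends to zero and the $L^p$ norms of the gradients
converge. Uniform convexity of $L^p$ gives \eqref{eq:main_conv}. Uniform
convergence is part of \eqref{eq:weak}. The gradients converge in measure
on $\Omega$ and satisfy \eqref{eq:main_bounds}, so they converge in
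$L^q(\Omega)$ for $q<n$. As all the maps $u_\e$ have the same trace,
Poincar\'e's inequality gives convergence in $W^{1,q}(\Omega)$. This proves
Theorem~\ref{thm:main}.

\step{Step 4: description of the limit.}
Part (a) of Theorem~\ref{thm:limit} follows from
Proposition~\ref{prop:classes}, because the energy outside any neighborhood
of $A$ is bounded by \eqref{eq:main_ext}. Part (b) is
Proposition~\ref{prop:tangent}. For part (c), subtract $pE_G$ from both
sides of \eqref{eq:move_limit}.
\end{proof}

\end{document}
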